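\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numrmk}[prop]{Remark}
\newtheorem{numex}[prop]{Example}
\newenvironment{pf}{\begin{proof}[\normalfont\scshape Proof]}{\end{proof}}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\gm}{\Gamma}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\com}{{\scriptscriptstyle\bullet}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{A Short Proof of the Integrality Theorem for
Pre-Quasi-Symplectic Groupoids and their Hamiltonian Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
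We give a short proof of the theorem of Laurent-Gengoux and Xu that
characterizes the prequantizable Hamiltonian spaces of a
pre-quasi-symplectic groupoid $\gm\toto M$ by an integrality condition.
The original statement is false in general, because of torsion in the
homology of $M$. We prove it, without assuming properness, for exactly
those $M$ over which it is true, and we determine the missing obstruction
for all other $M$. The only tool is singular cochains with values in
$\rr/\zz$.
\end{abstract}

\tableofcontents

\section{Introduction}

Quasi-symplectic groupoids \cite{BCWZ,Xu} provide a common setting for
ordinary momentum maps, for those of Poisson group actions, and for the
group-valued ones of \cite{AMM}. Such a groupoid $\gm\toto M$ carries a
$3$-cocycle $\omega+\Omega$, and a Hamiltonian $\gm$-space $X$ carries a
primitive $\omega_X$ of the pull-back of this cocycle.

Extending the work of Weinstein--Xu \cite{WX} on symplectic groupoids,
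Laurent-Gengoux and Xu \cite{LX} prequantize these data by an
$S^1$-central extension $R$ of $\gm$ acting on an $S^1$-bundle $L$ over
$X$. Their existence theorem \cite[Theorem 5.7]{LX}, which we call the
integrality theorem, asserts that for $\gm$ proper and $\Omega$ exact, a
pair $(R,L)$ exists if and only if the periods of
$(\omega_X,\omega+\Omega)$ are integers. They also show
\cite[Theorem 4.8]{LX} that the bundles over two Hamiltonian spaces combine
into a prequantization of the classical intertwiner space.

The proof of the integrality theorem in \cite{LX} constructs $R$ first,
then modifies its connection, and then constructs $L$. It depends on two
existence theorems of Behrend--Xu \cite{BX,BX1}, on an index formula for
bundles over $R$, and on a computation of the second homology of $R$.
Later, Shahbazi \cite{Sh} treated group-valued momentum maps by relative
gerbes. Krepski \cite{K} treated general groupoids by relative
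Dixmier--Douady bundles and differential characters, using an equivalence
of $2$-stacks due to Krepski--Watts \cite{KW}. Crainic \cite{Cr} approached
the case $\Omega=0$, for the groupoid alone, by integrating Lie algebroids.

The integrality theorem cannot be proved exactly as printed, since it fails
for the unit groupoid of $\rr P^2\times S^1$ (Example \ref{ex:torus}). We
have not found this correction in the literature. We prove the theorem
whenever $H^3(M,\zz)\to H^3(M,\rr)$ is injective, and show that no weaker
hypothesis on $M$ will do. For arbitrary $M$, the same proof gives a
necessary and sufficient condition (Theorem \ref{thm:main}). In addition,
the original statement always becomes true after pulling back to a cover
of $M$ by contractible sets (Corollary \ref{cor:morita}). This is the form
needed for quasi-Hamiltonian $G$-spaces. Properness is never used.

Our argument runs as follows. We regard the points of $X$ as extra arrows,
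so that $R$ and $L$ become a single bundle with a product over
$\gm\sqcup X$. Because $\rr/\zz$ is divisible, a cocycle with integer
periods has a primitive modulo $\zz$, which is a singular cochain with no
regularity at all. One component of this primitive serves as the parallel
transport of the bundle, and another as the factor set of the product.
The smoothness of both is automatic, because a function whose coboundary
is a smooth $1$-form is smooth. Reading the construction backwards gives
the converse. No gerbes, sheaf cohomology or results of \cite{LX} are
needed. The outside facts that we use are the Poincar\'e lemma, the
de Rham theorem and elementary homological algebra.

Several of the ingredients are known. The description of connections by
$\rr/\zz$-valued cochains is due to Cheeger--Simons \cite{CS}. It was
developed at the cochain level by Hopkins--Singer \cite{HS} and extended to
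stacks by Lerman--Malkin \cite{LM}, and Lemma \ref{lem:bundle} is an
explicit version of it. The integrality condition is expressed through a
mapping cone in \cite{Sh,K}; see also \cite{Dj}. Encoding an action by
extra arrows is the collage construction of category theory \cite{St}, and
factor sets go back to Schreier. The closest earlier work is \cite{K,KW}.
What we add is that these devices, used together, produce $R$ and $L$
directly and in one step.

Section 2 gives the definitions and merges the groupoid with its
Hamiltonian space. Section 3 translates prequantizations into cochains.
Section 4 proves the integrality theorem and discusses torsion and Morita
equivalence. Section 5, which is independent of Sections 3 and 4, proves
the theorem on intertwiner spaces by means of one local chart.

We write $S^1=\rr/\zz$ and its actions additively, and connection forms
have integral $1$ over the fibers. Manifolds are second countable. An arrow
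$g$ goes from $s(g)$ to $t(g)$, and $gh$ is defined when $s(g)=t(h)$.
Chains are smooth singular chains with integer coefficients. The piecewise
smooth chains of \cite{LX} have the same homology, and so give the same
periods. Statements of \cite{LX} are numbered as in the arXiv version.

\section{Pre-Hamiltonian $\gm$-spaces and their prequantizations}

\subsection{Compatible prequantizations}

We begin with the definitions of \cite{LX}. Let $\gm\toto M$ be a Lie
groupoid, $\gm_p$ the manifold of composable $p$-tuples, and $\gm_0=M$.
The face maps $\del_i:\gm_p\to\gm_{p-1}$ are numbered from the right:
$\del_0$ drops the last arrow, $\del_p$ drops the first, and the others
multiply two neighbors. For $p=1$ we have $\del_0=t$ and $\del_1=s$. On
forms, chains and cochains of $\gm_p$, let $\del$ be the alternating sum of
the maps induced by the faces, and let $\delta=(-1)^pd+\del$. The total
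chain groups are $C_n(\gm_\com)=\bigoplus_{k+p=n}C_k(\gm_p)$.

\begin{defn}
A \emph{pre-quasi-symplectic groupoid} is a Lie groupoid $\gm\toto M$ with
forms $\omega\in\Omega^2(\gm)$ and $\Omega\in\Omega^3(M)$ satisfying
$\delta(\omega+\Omega)=0$. It is \emph{exact} if $\Omega$ is exact. A
\emph{pre-Hamiltonian $\gm$-space} is a left $\gm$-space $J:X\to M$ with a
$2$-form $\omega_X$ such that $d\omega_X=J^*\Omega$, and such that the
action map $\gm\times_MX\to X$ pulls $\omega_X$ back to
$\pr_1^*\omega+\pr_2^*\omega_X$.
\end{defn}

We also write $J$ for the projection from the transformation groupoid
$\gm\times_MX\toto X$ to $\gm\toto M$.

\begin{defn}\label{def:preq}
A \emph{prequantization} of $\gm$ consists of the following data:
\begin{enumerate}
\item a Lie groupoid $R\toto M$ and a morphism $\pi:R\to\gm$, equal to the
identity on $M$, which is a principal $S^1$-bundle and satisfies
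$(r+z)(r'+z')=rr'+z+z'$;
\item a connection form $\theta$ on $R\to\gm$ and a form $B\in\Omega^2(M)$
with $\delta(\theta+B)=\pi^*(\omega+\Omega)$, that is,
\[
dB=\Omega,\qquad d\theta=\pi^*(\del B-\omega),\qquad \del\theta=0 .
\]
\end{enumerate}
A \emph{compatible prequantization} of $(\gm,X)$ consists of these data
and a principal $S^1$-bundle $\phi:L\to X$ with a connection form
$\theta_L$, such that:
\begin{enumerate}
\setcounter{enumi}{2}
\item $R$ acts on $L$, covering the action of $\gm$ on $X$, and
$(r+z)(l+z')=rl+z+z'$;
\item the action map $R\times_ML\to L$ pulls $\theta_L$ back to
$\pr_1^*\theta+\pr_2^*\theta_L$;
\item $d\theta_L=\phi^*(J^*B-\omega_X)$.
\end{enumerate}
\end{defn}

\begin{defn}\label{def:int}
The pair $(\omega_X,\omega+\Omega)$ satisfies the \emph{integrality
condition} if
\[
\int_C\omega_X-\int_D(\omega+\Omega)\in\zz
\]
whenever $C\in C_2((\gm\times_MX)_\com)$ and $D\in C_3(\gm_\com)$ satisfy
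$\delta C=0$ and $\delta D=J_*C$.
\end{defn}

\subsection{Points of $X$ as arrows}

Put $A=\gm\sqcup X$, and view $x\in X$ as an arrow with target $J(x)$ and
no source. The multiplication and the action form one associative product
$(g,y)\mapsto gy$, for $g\in\gm$ and $y\in A$. Let $A_0=M$, and for
$p\geq1$ let
\[
A_p=\gm_p\sqcup(\gm_{p-1}\times_MX)
\]
be the space of composable sequences. It does not matter that its two
pieces may have different dimensions. Define $\del$ and $\delta$ as for a
groupoid, omitting the missing face $s$ on $X$. Thus
$\del:\Omega^k(M)\to\Omega^k(A)$ equals $t^*-s^*$ on $\gm$ and $J^*$ on
$X$. The next two operators, written on functions, are
\begin{align*}
(\del a)(g,y)&=a(g)-a(gy)+a(y),\\
(\del c)(g,h,y)&=c(g,h)-c(g,hy)+c(gh,y)-c(h,y).
\end{align*}
On $\gm_{p-1}\times_MX$ the face $\del_0$ is $J$, and the remaining faces
are those of the transformation groupoid, with indices shifted by one.
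Hence the chain complex of $A_\com$ is the mapping cone of $J_*$:
\begin{equation}\label{eq:cone}
\begin{gathered}
C_n(A_\com)=C_n(\gm_\com)\oplus C_{n-1}((\gm\times_MX)_\com),\\
\delta(D,C)=(\delta D+J_*C,\,-\delta C).
\end{gathered}
\end{equation}
Let $\omega_A\in\Omega^2(A)$ be $\omega$ on $\gm$ and $\omega_X$ on $X$,
and put $\varpi=\omega_A+\Omega$. The definitions say that
$\delta\varpi=0$. By Eq.~(\ref{eq:cone}), the $3$-cycles of $A_\com$ are
the pairs $(D,-C)$ with $C$ and $D$ as in Definition \ref{def:int}.
Therefore \emph{the integrality condition says that $\varpi$ has integer
periods on $A_\com$.} Prequantizations merge in the same way.

\begin{lem}\label{lem:merge}
A compatible prequantization is the same as a form $B\in\Omega^2(M)$, a
principal $S^1$-bundle $\pi:P\to A$ with a connection form $\Theta$, and a
smooth product $R\times_MP\to P$ covering that of $A$, where $R=P|_\gm$,
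such that
\begin{gather}
(r+z)(l+z')=rl+z+z',\qquad (rr')l=r(r'l),\label{eq:alg}\\
dB=\Omega,\qquad d\Theta=\pi^*(\del B-\omega_A),\qquad\del\Theta=0.
\label{eq:forms}
\end{gather}
Here $r,r'\in R$, $l\in P$ and $z,z'\in S^1$.
\end{lem}

\begin{pf}
With $P=R\sqcup L$ and $\Theta=\theta\sqcup\theta_L$, this restates
Definition \ref{def:preq}, except that units and inverses are not
mentioned. They follow from Eq.~(\ref{eq:alg}), by which multiplication by
a fixed element is a bijection between fibers. For $r$ over a unit $1_m$,
write $rr=r+z$. Then $e_m=r-z$ is idempotent and independent of $r$.
Cancelling $e_m$ in $e_m(e_ml)=e_ml$ and in $(r'e_m)e_m=r'e_m$ shows that
it is a unit. For $r$ over $g$ and $r'$ over $g^{-1}$, write
$r'r=e_{s(g)}+z$. Then $r'-z$ is a left inverse of $r$, and so $R$ is a
groupoid. Choosing the auxiliary points along local sections shows that
units and inverses are smooth.
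\end{pf}

\section{$S^1$-bundles and $S^1$-valued cochains}

\subsection{Connections as cochains}

For a manifold $N$, let $C^k(N)=\Hom(C_k(N),S^1)$, with coboundary $d$. In
particular, a $0$-cochain is an arbitrary function $N\to S^1$. A form of
degree $k\geq1$ defines a cochain by integration modulo $\zz$, and this
commutes with $d$ and with pull-backs. The cochain determines the form.
Indeed, if all integrals over simplices are integers, then shrinking each
simplex to a point shows that they are zero. We therefore regard forms as
cochains. For a smooth function $N\to S^1$, the coboundary is the usual
differential.

\begin{lem}\label{lem:smooth}
If the coboundary of a function $f:N\to S^1$ is a smooth $1$-form
$\alpha$, then $f$ is smooth.
\end{lem}

\begin{pf}
In a coordinate ball, $f(x)=f(0)+\int_{[0,x]}\alpha$ modulo $\zz$.
\end{pf}

If $\pi:P\to N$ is a principal torus bundle, every smooth simplex of $N$
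lifts to $P$, so $\pi^*$ is injective on cochains. A \emph{fiber
coordinate} on a principal $S^1$-bundle is a function $u:P\to S^1$, not
necessarily continuous, with $u(l+z)=u(l)+z$. One obtains it by choosing a
point in each fiber.

\begin{lem}\label{lem:bundle}
Let $F\in\Omega^2(N)$.
\begin{enumerate}
\item Let $\pi:P\to N$ be a principal $S^1$-bundle with a fiber coordinate
$u$ and a connection form $\Theta$ such that $d\Theta=\pi^*F$. Then there
is $a\in C^1(N)$ with
\begin{equation}\label{eq:conn}
\Theta=du+\pi^*a,\qquad da=F.
\end{equation}
\item Let $a\in C^1(N)$ satisfy $da=F$. Then the set $P=N\times S^1$, with
$u=\pr_2$, can be made into a smooth principal bundle with a connection
form $\Theta$ such that $d\Theta=\pi^*F$ and Eq.~(\ref{eq:conn}) holds.
\item In the situation of 2), let $\mu:N'\to P$ be a map with
$\bar\mu=\pi\circ\mu$ smooth. If $d(u\circ\mu)+\bar\mu^*a$ is a smooth
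$1$-form $\beta$, then $\mu$ is smooth and $\mu^*\Theta=\beta$.
\end{enumerate}
\end{lem}

\begin{pf}
1) Two lifts of a path in $N$ differ by a smooth map $z:[0,1]\to S^1$. The
values of $\Theta$ on them differ by $z(1)-z(0)$, and so do the values of
$du$. Hence $\Theta-du=\pi^*a$ for some $a$, and
$\pi^*da=d\Theta=\pi^*F$.

2) The form $F$ is closed, since $dF=dda=0$. On each coordinate ball $U$
write $F=d\alpha_U$. The cochain $a-\alpha_U$ is a cocycle on the
contractible set $U$, so it equals $df_U$ for some function
$f_U:U\to S^1$. On $U\cap V$ we have $d(f_U-f_V)=\alpha_V-\alpha_U$, so
$f_U-f_V$ is smooth by Lemma \ref{lem:smooth}. The fiber coordinates
$u_U=u+\pi^*f_U$ therefore form a smooth bundle atlas. The forms
$du_U+\pi^*\alpha_U$ glue to a connection form $\Theta$ with
$d\Theta=\pi^*F$. Finally, $\Theta-du-\pi^*a$ is a cocycle that vanishes on
paths lying over a single ball. A path differs from any of its
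subdivisions by a boundary, so this cocycle is zero.

3) On $\bar\mu^{-1}(U)$ we have
\[
d(u_U\circ\mu)=d(u\circ\mu)+\bar\mu^*(a-\alpha_U)=\beta-\bar\mu^*\alpha_U .
\]
By Lemma \ref{lem:smooth}, $u_U\circ\mu$ is smooth. The same equation then
reads $\mu^*\Theta=\beta$.
\end{pf}

\subsection{Prequantizations as cochains}

\begin{prop}\label{prop:dict}
Let $B\in\Omega^2(M)$. A compatible prequantization with $2$-form $B$
exists if and only if there are $a\in C^1(A)$ and $c\in C^0(A_2)$ with
$\delta(c+a+B)=\varpi$, that is,
\begin{equation}\label{eq:four}
dB=\Omega,\qquad da=\del B-\omega_A,\qquad dc+\del a=0,\qquad \del c=0 .
\end{equation}
\end{prop}

\begin{pf}
Let $(P,\Theta)$ be as in Lemma \ref{lem:merge}, and write $\pi$ also for
the torus bundle $R\times_MP\to A_2$. Choose a fiber coordinate $u$ on $P$.
Lemma \ref{lem:bundle}(1) gives $a$ with $\Theta=du+\pi^*a$ and
$da=\del B-\omega_A$. By the equivariance of the product, there is a
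function $c$ on $A_2$ such that
\begin{equation}\label{eq:product}
u(rl)=u(r)+u(l)-c(\pi(r),\pi(l)),
\end{equation}
that is, $\del u=\pi^*c$. Associativity is equivalent to $\del c=0$.
Moreover $0=\del\Theta=\pi^*(dc+\del a)$. This proves
Eq.~(\ref{eq:four}).

Conversely, assume Eq.~(\ref{eq:four}). Lemma \ref{lem:bundle}(2), applied
to $a$, gives a bundle $P=A\times S^1$ with a connection form $\Theta$ such
that $d\Theta=\pi^*(\del B-\omega_A)$. Define a product
$\mu:R\times_MP\to P$, covering that of $A$, by Eq.~(\ref{eq:product}). It
is equivariant, and it is associative because $\del c=0$. Furthermore,
\begin{align*}
d(u\circ\mu)+\bar\mu^*a
&=\pr_1^*(du+\pi^*a)+\pr_2^*(du+\pi^*a)-\pi^*(dc+\del a)\\
&=\pr_1^*\Theta+\pr_2^*\Theta .
\end{align*}
By Lemma \ref{lem:bundle}(3), $\mu$ is smooth and $\del\Theta=0$. Now
apply Lemma \ref{lem:merge}.
\end{pf}

\section{Integral pre-Hamiltonian $\gm$-spaces}

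\subsection{The integrality theorem}

Since $\rr$ and $S^1$ are divisible, a homomorphism from a subgroup of an
abelian group to either of them extends to the whole group. Let
$\mathcal E$ be the group of chains $E\in C_3(A_\com)$ whose boundary
$\delta E$ lies in the summand $C_2(M)$. For $B\in\Omega^2(M)$ and
$E\in\mathcal E$, put
\[
I_B(E)=\int_E\varpi-\int_{\delta E}B .
\]

\begin{prop}\label{prop:periods}
A compatible prequantization with $2$-form $B$ exists if and only if
$I_B(\mathcal E)\subset\zz$.
\end{prop}

\begin{pf}
A pair $(c,a)$ is a homomorphism $C_2(A_\com)/C_2(M)\to S^1$. The equation
$\delta(c+a)=\varpi-\delta B$ of Proposition \ref{prop:dict} thus asks that
the homomorphism $\varpi-\delta B:C_3(A_\com)\to S^1$ factor through
\[
\delta:C_3(A_\com)\to C_2(A_\com)/C_2(M).
\]
By divisibility, it does so if and only if it vanishes on the kernel of
this map, which is $\mathcal E$.
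\end{pf}

It remains to choose $B$. Suppose that $\Omega=dB_0$. For $E\in\mathcal E$,
the chain $\delta E$ is a cycle of $M$, and the classes $[\delta E]$ form a
subgroup $K\subset H_2(M,\zz)$. If the integrality condition holds, then
\[
\chi:K\to\rr/\zz,\qquad \chi([\delta E])=I_{B_0}(E)\bmod\zz,
\]
is a well-defined homomorphism. Indeed, if $\delta E=dE'$ with
$E'\in C_3(M)$, then $E-E'$ is a cycle, and
$I_{B_0}(E)=\int_{E-E'}\varpi\in\zz$ by Stokes' theorem.

Consider the following property of the manifold $M$:
\begin{equation}\tag{H}
\text{every homomorphism $H_2(M,\zz)\to\rr/\zz$ lifts to a homomorphism
into $\rr$.}
\end{equation}
It says that $H^2(M,\rr)\to H^2(M,\rr/\zz)$ is onto, or equivalently that
$H^3(M,\zz)\to H^3(M,\rr)$ is injective. It holds whenever $H_2(M,\zz)$ is
free. We can now prove the main theorem.

\begin{them}\label{thm:main}
Let $(\gm\toto M,\omega+\Omega)$ be an exact pre-quasi-symplectic groupoid,
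not necessarily proper, and let $(X,\omega_X)$ be a pre-Hamiltonian
$\gm$-space.
\begin{enumerate}
\item If $M$ satisfies {\rm(H)}, a compatible prequantization exists if and
only if $(\omega_X,\omega+\Omega)$ satisfies the integrality condition.
\item For arbitrary $M$, a compatible prequantization exists if and only if
the integrality condition holds and $\chi$ lifts to a homomorphism
$K\to\rr$.
\end{enumerate}
\end{them}

\begin{pf}
We prove 2) first. Suppose that a compatible prequantization exists, with
$2$-form $B$, so that $I_B(\mathcal E)\subset\zz$ by Proposition
\ref{prop:periods}. Every cycle $E$ lies in $\mathcal E$ and has
$I_B(E)=\int_E\varpi$, so the integrality condition holds. Integration of
the closed form $B-B_0$ is a lift of $\chi$.

Conversely, extend a lift of $\chi$ to a homomorphism $H_2(M,\zz)\to\rr$.
By the de Rham theorem, it is given by integration of a closed $2$-form
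$B_1$. Then $I_{B_0+B_1}(\mathcal E)\subset\zz$, and Proposition
\ref{prop:periods} applies.

For 1), extend $\chi$ to $H_2(M,\zz)$ and lift it using (H).
\end{pf}

\begin{numrmk}
If $H_2(M,\zz)$ is finitely generated, for instance if $M$ is compact, then
$\chi$ lifts if and only if it vanishes on the torsion of $K$. In this case
a compatible prequantization exists if and only if $I_{B_0}(E)\in\zz$ for
all $E\in\mathcal E$ such that $[\delta E]$ is a torsion class. The
condition of \cite{LX} tests only the chains with $\delta E=0$.
\end{numrmk}

\subsection{The torsion obstruction}

Theorem 5.7 of \cite{LX} is part 1) of Theorem \ref{thm:main}, with (H)
replaced by the assumptions that $\gm$ is proper and has a connected orbit
space. The next example satisfies these assumptions and contradicts the
conclusion.

\begin{numex}\label{ex:torus}
Let $M=\rr P^2\times S^1$, and let $\gm$ be the unit groupoid $M\toto M$
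with $\omega=0$ and $\Omega=0$. Let $J$ be the inclusion of the torus
$X=\rr P^1\times S^1$, and let $\omega_X$ be an area form of total area
$1/2$. By the K\"unneth formula, $H_2(M,\zz)=\zz/2$, generated by
$J_*[X]$.

Let $C$ and $D$ be as in Definition \ref{def:int}. In a unit groupoid
$s=t$, so their components $C'\in C_2(X)$ and $D'\in C_3(M)$ satisfy
$dC'=0$ and $dD'=J_*C'$. Hence $[C']$ is an even multiple of $[X]$, and
$\int_C\omega_X\in\zz$. The integrality condition holds.

In a compatible prequantization, $B$ would be closed, and
$J^*B-\omega_X$ would be the curvature of an $S^1$-bundle over $X$. But
$\int_XJ^*B=0$ because $J_*[X]$ is torsion, so this curvature would have
integral $-1/2$. No compatible prequantization exists.
\end{numex}

The step of \cite{LX} that fails here is the proof of its Lemma 5.1. There
the kernel of a map between second homology groups is taken to be a direct
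summand, which it need not be when the image has torsion. The same
construction shows that (H) is the best possible hypothesis on $M$.

\begin{prop}
Let $M$ be a connected manifold that does not satisfy {\rm(H)}. Then the
unit groupoid of $M$, with $\omega=0$ and $\Omega=0$, has a pre-Hamiltonian
space that satisfies the integrality condition and has no compatible
prequantization.
\end{prop}

\begin{pf}
Let $\psi:H_2(M,\zz)\to\rr/\zz$ be a homomorphism with no lift. The group
$H_2(M,\zz)$ is countable, and it is generated by the classes of smooth
maps from closed connected oriented surfaces. Let $J:X\to M$ be the
disjoint union of countably many such maps $\Sigma_i\to M$ whose classes
generate it. Choose $\omega_X$ with
$\int_{\Sigma_i}\omega_X\equiv\psi(J_*[\Sigma_i])$ modulo $\zz$. Then
$\int_{C'}\omega_X\equiv\psi(J_*[C'])$ for every $2$-cycle $C'$ of $X$, so
the integrality condition holds as in Example \ref{ex:torus}. In a
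compatible prequantization, $B$ would be closed and $J^*B-\omega_X$ would
have integer periods. Integration of $B$ would then be a lift of $\psi$.
\end{pf}

\subsection{Integrality and Morita equivalence}

Let $N=\coprod U_i\to M$ be a countable cover by contractible open sets.
With the pulled-back forms, the groupoid
$\gm[N]=N\times_M\gm\times_MN\toto N$ is pre-quasi-symplectic, and
$X_N=X\times_MN$ is a pre-Hamiltonian $\gm[N]$-space. We use the standard
fact that the projection to a Lie groupoid from its pull-back along a
surjective submersion induces an isomorphism on the homology of the total
chain complexes \cite{Be}.

\begin{cor}\label{cor:morita}
Let $\gm$ be any pre-quasi-symplectic groupoid, not necessarily exact or
proper, and let $X$ be a pre-Hamiltonian $\gm$-space. Then $(\gm[N],X_N)$
has a compatible prequantization if and only if
$(\omega_X,\omega+\Omega)$ satisfies the integrality condition.
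\end{cor}

\begin{pf}
The groupoid $\gm[N]$ is exact and $H_2(N,\zz)=0$, so Theorem
\ref{thm:main}(1) applies to it. The groupoid $\gm[N]\times_NX_N$ is the
pull-back of $\gm\times_MX$ along $X_N\to X$. By the fact just quoted and
the five lemma, the mapping cones (\ref{eq:cone}) of the two pairs have the
same homology. Hence $\varpi$ and its pull-back have the same periods.
\end{pf}

In particular, this applies to the groupoid $G\times G\toto G$ whose
Hamiltonian spaces are the quasi-Hamiltonian $G$-spaces of \cite{AMM}.

\section{Prequantization of classical intertwiner spaces}

We close with Theorem 4.8 of \cite{LX}, which needs no correction. The
cancellation that drives the proof is the same as in \cite{LX}. A single
chart gives the bundle structure and the descent of the forms together.

\begin{them}
Let $(R,\theta+B)$ be a prequantization of $\gm$. For $k=1,2$, let
$(X_k,\omega_k)$ be a pre-Hamiltonian $\gm$-space with a prequantization
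$(L_k,\theta_k)$ compatible with $(R,\theta+B)$. Assume that
$Y=X_2\times_MX_1$ is a manifold on which $\gm$ acts freely, and that the
quotient is a manifold, in the sense that $q:Y\to N=\gm\backslash Y$ is a
submersion. Then $Q=R\backslash(L_2\times_ML_1)$, with $S^1$ acting on the
first factor, is a principal $S^1$-bundle over $N$. The form
$\theta_2-\theta_1$ descends to a connection form on $Q$, whose curvature
pulls back to $\omega_1-\omega_2$ on $Y$.
\end{them}

\begin{pf}
Put $W=L_2\times_ML_1$ and $\vartheta=\theta_2-\theta_1\in\Omega^1(W)$. Let
$\sigma:U\to W$ be a local section of the submersion $W\to N$, and let
$\bar\sigma$ be its projection to $Y$. The map
\[
\gm\times_MU\to q^{-1}(U),\qquad (g,n)\mapsto g\bar\sigma(n),
\]
is bijective because the action is free. It is an immersion, since $q$
recovers $n$, and for fixed $n$ it is an injective orbit map, which has
constant rank. Hence it is a diffeomorphism. The map
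\[
(R\times_MU)\times S^1\to W|_U,\qquad (r,n,z)\mapsto r\sigma(n)+(z,0),
\]
is a morphism of principal $S^1\times S^1$-bundles covering it, where
$(z_2,z_1)$ sends $(r,n,z)$ to $(r+z_1,n,z+z_2-z_1)$. So it is a
diffeomorphism too.

In this chart the $R$-orbits are the fibers of $(n,z)$. Moreover
$\vartheta=\sigma^*\vartheta+dz$, because by Definition \ref{def:preq}(4)
the action adds the same term $\theta$ to $\theta_2$ and to $\theta_1$.
Thus $(n,z)$ trivializes $Q$ over $U$, the map $W\to Q$ is a submersion in
this trivialization, and $\vartheta$ is the pull-back of a connection form.
The last two properties determine the smooth structure and the connection
form, so the local constructions agree on overlaps. Finally, omitting
pull-backs to $W$,
\[
d\vartheta=(B-\omega_2)-(B-\omega_1)=\omega_1-\omega_2 .\qedhere
\]
\end{pf}

\end{document}
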